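\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Complexity of Siegel Julia sets]{A short proof that Siegel Julia sets can have arbitrarily high complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binder, Braverman and Yampolsky proved that a computable quadratic Julia set with a Siegel disk can take arbitrarily long to compute. We give a short proof which uses no continued fractions, no Brjuno function and no quasiconformal surgery. It rests on the observation that the largest inner radius of a Siegel disk over an interval of rotation numbers is a continuous computable function of the interval. The resulting time bound holds at all sufficiently fine resolutions, and not only along a subsequence.
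\end{abstract}
\maketitle

\section{Foreword}

Some quadratic Julia sets cannot be drawn by any algorithm, as Braverman and Yampolsky discovered in \cite{BY1}. Together with Binder, they then showed in \cite{BBY2} that even those which can be drawn obey no common computable time bound. Their examples have Siegel disks and computable parameters. Hard examples of other kinds were found later, with real parameters by Rojas and Yampolsky \cite{RY}, and with Cremer points by Dudko and Yampolsky \cite{DY}. The monograph \cite{BY2} is a general reference for the subject.

The proof in \cite{BBY2} perturbs the rotation number one continued fraction digit at a time. To control the effect on the Siegel disk, it combines a series of estimates of the Brjuno function with the continuity theorem of Buff and Ch\'eritat \cite{BC}. To compute the disks met along the way, it uses real {\it a priori} bounds, an effective version of the Douady--Ghys--Herman--Shishikura surgery, and an algorithm for the Riemann mapping.

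The proof below needs none of these. We do not try to compute the Siegel disk of any particular rotation number chosen in advance. We compute the size of the {\it largest} disk over an interval of rotation numbers, which the maximum principle expresses in terms of maps with an attracting fixed point. From complex dynamics we quote only textbook material, listed in \S\ref{sec:siegel}.

Several ingredients are borrowed. The harmonic function of \S\ref{sec:largest}, its boundary behavior, and the averaging idea in Lemma~\ref{lem:yoccoz} are due to Yoccoz \cite{Yoc}; see also \cite{BP}. The work closest in method is that of Geyer \cite{Ge}. He applied the maximum principle to this function to prove the intermediate value property of the conformal radius, and so simplified the construction of smooth Siegel disks by Avila, Buff and Ch\'eritat \cite{ABC}. Our passage to the limit along nested intervals also comes from that construction. Lemma~\ref{lem:draw} is from \cite{BBY1}. The diagonal scheme is that of \cite{BBY2}, whose arXiv source also contains, in a suppressed passage, the pigeonhole choice against several machines at once. Lower bounds valid for almost all inputs go back to Rabin \cite{Rab}. What we add is that the maximum principle makes the maximal radius {\it computable}, and that this suffices for the whole theorem. The borrowed lemmas are proved in full.

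The theorem is stated in \S\ref{sec:main}, and the construction is outlined in \S\ref{sec:outline}. We treat the conformal radius in \S\ref{sec:largest}, pass to the inner radius in \S\ref{sec:changes}, and prove the theorem in \S\ref{sec:proof}.

\section{Introduction}

\subsection{Computability of real sets}
\label{sec:comp}

We use the model of \cite{BBY2}. An {\it oracle} for $c\in\CC$ is a sequence $\phi(k)$ of points with dyadic coordinates such that $|\phi(k)-c|<2^{-k}$. A number is {\it computable} if some algorithm produces an oracle for it. An oracle Turing machine (TM) $M^\phi$ may ask for the values $\phi(k)$. As usual, reading $\phi(k)$ takes at least $k$ steps.

Let $f_c(z)=z^2+c$, and let $J_c$ be its Julia set. A {\it $2^{-m}$-approximation} of $J_c$ is a finite union $C$ of closed disks with dyadic centers and radii such that $d_H(C,J_c)<2^{-m}$, where $d_H$ is the Hausdorff distance. A machine {\it computes $J_c$} if, for every oracle $\phi$ for $c$, it outputs such a set on input $m$. Nothing is required of it at other parameters.

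A {\it pixel function} for $J_c$ assigns $0$ or $1$ to each pair $(z,m)$ with $z$ dyadic. Its value must be $1$ if $\dist(z,J_c)<2^{-m}$, and $0$ if $\dist(z,J_c)>2^{1-m}$. Set
$$\Gamma_m=\{z\in 2^{-m}\ZZ[i]\,:\,|z|\le 4\}.$$
All our Julia sets lie in $\{|z|\le 3\}$. The disks of radius $2^{-m}$ around those $z\in\Gamma_m$ for which $(z,m)$ has value $1$ therefore form a $2^{2-m}$-approximation. In particular, an algorithm for a pixel function gives one for $J_c$.

Call a statement about finitely many rational numbers {\it verifiable} if some algorithm halts on these numbers exactly when the statement is true. Strict inequalities between uniformly computable numbers are verifiable. This covers minima of computable continuous functions over rational segments, circles and closed disks. Verifiability is preserved by finite conjunctions and by existential quantifiers over rational data, and the witnesses can be found by exhaustive search. Finally, a number $x>0$ is computable as soon as $x<\delta$ and $x>\delta$ are both verifiable for rational $\delta>0$.

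\subsection{Statement of the Main Theorem}
\label{sec:main}

\begin{thm}
\label{thm:main}
Let $h:\NN\to\NN$ be computable and increasing. There is a computable parameter $c$ for which $f_c$ has a Siegel disk, and an oracle $\phi$ for $c$, such that:
\begin{itemize}
\item $J_c$ is computable, even without an oracle;
\item for every oracle TM $M$ which computes $J_c$, the computation $M^\phi(m)$ takes more than $h(m)$ steps for all but finitely many $m$.
\end{itemize}
\end{thm}

This contains the Main Theorem of \cite{BBY2}, where the bound is asserted for infinitely many $m$. The local version follows.

\begin{cor}
Let $g:\NN\to\NN$ be computable and increasing. There is a computable Siegel parameter $c$, with $J_c$ computable, such that every oracle TM computing a pixel function for $J_c$ needs more than $g(m)$ steps on some input $(z,m)$, $z\in\Gamma_m$, for all large $m$.
\end{cor}

\begin{proof}
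Running such a machine on all of $\Gamma_{m+2}$ produces a $2^{-m}$-approximation. If each run takes at most $g(m+2)$ steps, the total time is polynomial in $2^m+g(m+2)$. Apply the theorem with $h(m)=2^{2^m+g(m+2)}$.
\end{proof}

\subsection{Siegel disks of quadratic maps}
\label{sec:siegel}

Let $\HH$ be the open upper half-plane, and write $B_s=\{|z|<s\}$. For $\theta\in\HH\cup\RR$ put
$$\lambda=\lambda(\theta)=e^{2\pi i\theta},\qquad P_\theta(z)=\lambda z+z^2,\qquad c(\theta)=\lambda/2-\lambda^2/4.$$
Translation by $\lambda/2$ conjugates $P_\theta$ to $f_{c(\theta)}$. Let $K(P_\theta)$ be the set of points with bounded orbits, so that $J(P_\theta)=\partial K(P_\theta)$. If $|z|>2$, then the moduli $|P_\theta^n(z)|$ increase to infinity.

For $\theta\notin\QQ$, the equation
\begin{equation}
\label{eq:lin}
\psi(\lambda w)=P_\theta(\psi(w))
\end{equation}
has a unique formal solution $\psi_\theta(w)=\sum_{n\ge1}b_n(\theta)w^n$ with $b_1=1$. It is given by
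\begin{equation}
\label{eq:rec}
(\lambda^n-\lambda)\,b_n=\sum_{j=1}^{n-1}b_jb_{n-j}.
\end{equation}
Let $r(\theta)$ be its radius of convergence, and put $r=0$ on $\QQ$. Suppose $r(\theta)>0$. By \eqref{eq:lin}, the points of $\psi_\theta(B_{r(\theta)})$ have bounded orbits. Together with Cauchy's inequalities, this gives
\begin{equation}
\label{eq:cauchy}
|\psi_\theta|\le 2\ \text{ on }B_{r(\theta)},\qquad |b_n(\theta)|\le 2\,r(\theta)^{-n},\qquad r(\theta)\le 2.
\end{equation}

Besides Koenigs' linearization theorem, we use three classical facts.

\begin{itemize}
\item[(A)] If $\theta\in\HH$, then $r(\theta)>0$, the map $\psi_\theta$ extends continuously to $\overline{B}_{r(\theta)}$, and the critical point $-\lambda/2$ lies on the image of the boundary circle \cite[Lemma 8.5]{Mil}.
\item[(B)] If $\theta\in\RR$, then $r(\theta)>0$ if and only if $0\notin J(P_\theta)$. In this case $\psi_\theta$ maps $B_{r(\theta)}$ conformally onto the Fatou component $\Delta_\theta\ni0$, the {\it Siegel disk} \cite[\S11]{Mil}. Thus $r(\theta)$ is the {\it conformal radius} of $\Delta_\theta$.
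\item[(C)] If $P_\theta$ has a Siegel disk $\Delta_\theta$, then the orbit of every interior point of $K(P_\theta)$ enters $\Delta_\theta$. This is the Fatou--Sullivan classification \cite[\S16]{Mil}, combined with the fact that a quadratic polynomial has at most one non-repelling cycle in $\CC$.
\end{itemize}

For real $\theta$ define the {\it inner radius}
$$\rho(\theta)=\dist(0,J(P_\theta))=\dist(0,\CC\setminus K(P_\theta)).$$
By (B), $\rho(\theta)>0$ exactly when $r(\theta)>0$. In particular $\rho=0$ on $\QQ$. Moreover,
\begin{equation}
\label{eq:escape}
\rho(\theta)<\delta\iff |P_\theta^n(z)|>2\text{ for some $n$ and some rational }z\in B_\delta.
\end{equation}
This condition is open in $\theta$, so $\rho$ is upper semicontinuous.

\begin{lem}[\cite{BBY1}]
\label{lem:draw}
If $\theta\in\RR$ and $\rho=\rho(\theta)>0$ are computable, then $J_{c(\theta)}$ is computable.
\end{lem}

\begin{proof}
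Let $E$ and $F$ be the open sets of points whose orbits enter $\{|z|>2\}$ and $B_\rho$ respectively. Then $E=\CC\setminus K(P_\theta)$. The domain $\psi_\theta^{-1}(B_\rho)$ contains $0$ and is not relatively compact in $B_{r(\theta)}$, because $\overline B_\rho$ meets $J(P_\theta)$. It therefore meets every circle $|w|=s<r(\theta)$. An orbit of an irrational rotation is dense in its circle, so $\Delta_\theta\subset F$. By (C), $F$ is the whole interior of $K(P_\theta)$.

By compactness, a closed disk $X$ misses $J(P_\theta)$ if and only if for some $n$
$$\min_{z\in X}\ \max_{k\le n}\ \max\bigl(|P_\theta^k(z)|-2,\ \rho-|P_\theta^k(z)|\bigr)>0.$$
An open disk meets $J(P_\theta)$ if and only if it contains both a rational point of $E$ and a rational point of $F$. One direction is Montel's theorem, and the other is connectedness.

Both conditions are verifiable for disks with computable center and radius. Given $(z,m)$, test in parallel whether the closed disk of radius $2^{-m}$ around $z-\lambda/2$ misses $J(P_\theta)$, and whether the concentric open disk of twice that radius meets it. At least one test halts. Answering $0$ or $1$ accordingly computes a pixel function for $J_{c(\theta)}$.
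\end{proof}

\subsection{Outline of the construction}
\label{sec:outline}

From now on an {\it interval} is a segment $I=[a,b]$ with $a<b$. It is {\it rational} if $a,b\in\QQ$. Put
$$r^*(I)=\sup_{\theta\in I}r(\theta),\qquad \rho^*(I)=\max_{\theta\in I}\rho(\theta).$$
Although $\rho$ is very discontinuous, $\rho^*$ turns out to be continuous and computable. This allows two moves. Shrinking $I$ around a point of maximum leaves $\rho^*$ unchanged. Shrinking $I$ towards a rational endpoint lowers $\rho^*$ continuously to zero.

With the first move we make $I$ so short that a machine cannot tell its points apart in the allotted time. The picture it draws then commits it to a value of $\rho$. With the second move we lower $\rho^*$ slightly, so that this value is wrong. Repeating the two moves, we obtain intervals shrinking to a point $\theta$. The changes of $\rho^*$ are so small that $\rho(\theta)$ is positive and computable, and Lemma~\ref{lem:draw} applies.

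\section{Computing the Largest Conformal Radius}
\label{sec:largest}

The goal of this section is the following statement.

\begin{lem}
\label{lem:rstar}
The function $r^*([a,b])$ is positive and lower semicontinuous in $(a,b)$. For rational $I$ and rational $R>0$, the inequality $r^*(I)>R$ is verifiable.
\end{lem}

We derive it from two lemmas of Yoccoz \cite{Yoc}.

\begin{lem}
\label{lem:harm}
The function $r$ is upper semicontinuous on $\HH\cup\RR$. On $\HH$ it is computable, and $\log r$ is harmonic.
\end{lem}

\begin{proof}
Let $\theta_j\to\theta$ and $r(\theta_j)\ge R>0$. By \eqref{eq:cauchy} and Montel's theorem, a subsequence of $\psi_{\theta_j}$ converges in $B_R$ to a solution $\psi(w)=w+\cdots$ of \eqref{eq:lin}. If $\theta=p/q$, then $P_\theta^q\circ\psi=\psi$, which is impossible since $P_\theta^q$ is not the identity. Hence $\theta\notin\QQ$, $\psi=\psi_\theta$, and $r(\theta)\ge R$.

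For $\theta\in\HH$, use (A) to write $-\lambda/2=\psi_\theta(u)$ with $|u|=r(\theta)>0$. Then $P_\theta^n(-\lambda/2)=\psi_\theta(\lambda^nu)$, and \eqref{eq:cauchy} gives
$$\bigl|\lambda^{-n}P_\theta^n(-\lambda/2)-u\bigr|\le\frac{2|\lambda|^n}{1-|\lambda|^n}.$$
So $u$ is a computable, holomorphic, nowhere vanishing function of $\theta\in\HH$.
\end{proof}

\begin{lem}
\label{lem:yoccoz}
If $\theta\in\RR$ and $\zeta\in\HH$, then $\liminf_{t\to0^+}r(\theta+t\zeta)\ge r(\theta)$.
\end{lem}

\begin{proof}
We may assume that $r(\theta)>0$, so $\theta$ is irrational. Fix $0<s'<s<r(\theta)$ and let $\lambda=\lambda(\theta)$. On any compact subset of $B_{r(\theta)}$, the map
$$g_t=\psi_\theta^{-1}\circ P_{\theta+t\zeta}\circ\psi_\theta$$
is defined for small $t$ and is analytic in $(t,w)$. It fixes $0$, and $g_0(w)=\lambda w$. Hence
$$g_t(w)=\lambda w\bigl(1+tA(w)+O(t^2)\bigr)$$
with $A$ holomorphic in $B_{r(\theta)}$. Comparing multipliers at $0$, we find that $A(0)=2\pi i\zeta$, which has negative real part. For each fixed $N$ we have, uniformly on $\overline B_s$,
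$$g_t^N(w)=\lambda^Nw\Bigl(1+t\sum_{k=0}^{N-1}A(\lambda^kw)+O(t^2)\Bigr).$$
Since $\lambda$ is not a root of unity, averaging the power series of $A$ term by term shows that $\frac1N\sum_{k<N}A(\lambda^kw)\to A(0)$ uniformly on $\overline B_s$. Fix $N$ for which this sum has negative real part on $\overline B_s$.

For small $t>0$, the map $G_t=g_t^N$ then sends $B_s$ into itself and has an attracting fixed point at $0$. It is univalent on $B_s$, being close to a rotation on a slightly larger disk. By Hurwitz's theorem, its Koenigs map
$$\chi_t=\lim_{j\to\infty}G_t'(0)^{-j}G_t^j=w+\cdots$$
is univalent on $B_s$ as well. Normalized univalent maps form a normal family. Any limit $\chi$ of $\chi_t$ as $t\to0^+$ satisfies $\chi(\lambda^Nw)=\lambda^N\chi(w)$, and so is the identity. Therefore $\chi_t(B_s)\supset B_{s'}$ for small $t>0$.

The map $\psi_\theta\circ\chi_t^{-1}$ is thus holomorphic on $B_{s'}$. It is tangent to the identity at $0$ and linearizes $P_{\theta+t\zeta}^N$. By uniqueness in Koenigs' theorem it equals $\psi_{\theta+t\zeta}$, whence $r(\theta+t\zeta)\ge s'$.
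\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rstar}]
Set $v=\log(r/2)$, so that $-\infty\le v\le0$. For $I=[a,b]$ and $\tau\in\HH$ let
$$\omega_I(\tau)=\frac1\pi\arg\frac{\tau-b}{\tau-a}\in(0,1)$$
be the harmonic measure of $I$ seen from $\tau$. We claim that
\begin{equation}
\label{eq:formula}
\log\frac{r^*(I)}{2}=\sup_{\tau\in\HH}\frac{v(\tau)}{\omega_I(\tau)}.
\end{equation}

Let $L\in(-\infty,0]$ be an upper bound for $v$ on $I$. The harmonic function $v-L\omega_I$ has nonpositive upper limit at every boundary point of $\HH$. At points of $I$ this holds because $v-L\omega_I\le v-L$ and $v$ is upper semicontinuous. At all other points, including $\infty$, it holds because $v\le0$ and $\omega_I\to0$. By the maximum principle, $v/\omega_I\le L$. This proves ``$\ge$'' in \eqref{eq:formula}.

Conversely, let $\theta\in I$ and $0<\kappa<1$. There is a ray $\theta+t\zeta$, $\zeta\in\HH$, on which $\omega_I>\kappa$ for small $t>0$. Any ray will do if $\theta$ is interior to $I$. If $\theta$ is an endpoint, take a ray making a sufficiently small angle with $I$. On this ray $v/\omega_I\ge v/\kappa$ for small $t$, so by Lemma~\ref{lem:yoccoz} the supremum is at least $v(\theta)/\kappa$. Letting $\kappa\to1$ proves \eqref{eq:formula}.

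The quotient in \eqref{eq:formula} is a finite, continuous and computable function of $(a,b,\tau)$. Hence $r^*$ is positive and lower semicontinuous. Also, $r^*(I)>R$ holds if and only if $v(\tau)/\omega_I(\tau)>\log(R/2)$ for some rational $\tau\in\HH$, which is verifiable.
\end{proof}

\section{Making Small Changes to the Inner Radius}
\label{sec:changes}

A picture of the Julia set displays the inner radius directly, so we now pass from $r^*$ to $\rho^*$. We prove two lemmas.

\begin{lem}
\label{lem:rhostar}
The function $\rho^*([a,b])$ is positive and continuous in $(a,b)$. There is an algorithm which computes $\rho^*(I)$ from a rational interval $I$.
\end{lem}

\begin{lem}
\label{lem:lower}
Given a rational interval $I$ and rational numbers $0<x<y<\rho^*(I)$, one can compute a rational interval $I'\subset I$ with $x<\rho^*(I')<y$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:rhostar}]
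Positivity follows from Lemma~\ref{lem:rstar} and (B). Let $I=[a,b]$ and $\delta>0$. It suffices to show that each of the conditions $\rho^*(I)<\delta$ and $\rho^*(I)>\delta$ is open in $(a,b)$, and verifiable for rational $a,b,\delta$.

\smallskip
\noindent{\it Upper bounds.} By \eqref{eq:escape} and compactness, $\rho^*(I)<\delta$ if and only if there are $n$ and a finite set $Z\subset B_\delta$ of rational points with
$$\min_{\theta\in I}\ \max_{z\in Z}|P_\theta^n(z)|>2.$$
This condition is open and verifiable.

\smallskip
\noindent{\it Lower bounds.} For $N\in\NN$ and rational $0<s<R$, put
$$Q(\theta)=\min_{|w|=s}\Bigl|\sum_{n\le N}b_n(\theta)w^n\Bigr|-2\sum_{n>N}(s/R)^n.$$
By \eqref{eq:rec}, $Q$ is defined, continuous and computable on any interval containing no fraction with denominator less than $N$. If $r(\theta)>R$, then
\begin{equation}
\label{eq:Q}
Q(\theta)\le\min_{|w|=s}|\psi_\theta(w)|\le\rho(\theta),
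\end{equation}
and $Q(\theta)$ tends to the middle term as $N\to\infty$. The first inequality and the convergence follow from \eqref{eq:cauchy}. The second inequality holds because the middle term is the distance from $0$ to the boundary of the domain $\psi_\theta(B_s)\subset\Delta_\theta$.

We claim that $\rho^*(I)>\delta$ if and only if there are $N,s,R$ as above and a rational interval $I'\subset(a,b)$ such that
\begin{itemize}
\item[(i)] $r^*(I')>R$;
\item[(ii)] $I'$ contains no fraction with denominator less than $N$, and $\min_{I'}Q>\delta$.
\end{itemize}
This condition is open in $(a,b)$, and it is verifiable by Lemma~\ref{lem:rstar}. So the claim will finish the proof.

If (i) and (ii) hold, apply \eqref{eq:Q} at a point $\theta\in I'$ with $r(\theta)>R$ to get $\rho(\theta)>\delta$.

Conversely, let $\theta\in I$ and $\rho(\theta)>\delta$. Then $\theta$ is irrational and $\overline B_\delta\subset\Delta_\theta$. Choose rational $s<R<r(\theta)$ with $\psi_\theta^{-1}(\overline B_\delta)\subset B_s$. Then $|\psi_\theta|>\delta$ on $|w|=s$, so $Q(\theta)>\delta$ for some $N$. By continuity, (ii) holds for some interval $I''$ with $\theta\in I''\subset I$, and $r^*(I'')\ge r(\theta)>R$. Since $r^*$ is lower semicontinuous, some rational interval $I'$ in the interior of $I''$ satisfies (i) as well.
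\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $I=[a,b]$. The function $t\mapsto\rho^*([a,t])$ is continuous on $(a,b]$ and exceeds $y$ at $t=b$. It tends to $0$ as $t\to a$, because $\rho(a)=0$ and $\rho$ is upper semicontinuous. Hence it takes a value in $(x,y)$ at some rational $t$. By Lemma~\ref{lem:rhostar}, we can find such a $t$ by search.
\end{proof}

\section{Proving the Main Theorem}
\label{sec:proof}

Let $M_1,M_2,\ldots$ be an effective list of all oracle TMs, and put
$$\ve_n=2^{-n^2},\qquad T_n=n^2+h\bigl((n+1)^2\bigr).$$
For all $n\ge n_0$ we shall compute nested rational intervals $I_n$ of rotation numbers, and nested rational intervals $H_n=[l_n,l_n+2\ve_n]\subset(0,\infty)$ of radii, such that
\begin{equation}
\label{eq:inv}
l_n+\ve_n<\rho^*(I_n)<l_n+2\ve_n.
\end{equation}
The oracle $\phi$ is defined along the way. For $n>n_0$ the following will also hold.
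\begin{itemize}
\item[(a)] The length of $I_n$ is less than $\ve_n$. The values $\phi(k)$, $k\le T_n$, have been fixed, and $|\phi(k)-c(\theta)|<2^{-k}$ for all such $k$ and all $\theta\in I_n$.
\item[(b)] Let $\theta\in I_n$ and $\rho(\theta)\in H_n$. If $j\le n$ and $n^2\le m<(n+1)^2$, then $M_j^\phi(m)$ does not output a $2^{-m}$-approximation of $J_{c(\theta)}$ within $h(m)$ steps.
\end{itemize}

To start, take any rational interval $I$. As $\rho^*(I)>0$, we can choose $n_0\ge4$ and a rational $l_{n_0}>0$ so that \eqref{eq:inv} holds with $I_{n_0}=I$.

\subsection*{The induction step}
Let $n>n_0$, and suppose that $I_{n-1}$ and $H_{n-1}$ have been constructed.

\medskip
\noindent{\bf Step 1: fixing the oracle.}
Cut $I_{n-1}$ into rational intervals shorter than $2^{-T_n-4}$. The maximum of $\rho$ is attained on one of them. So by \eqref{eq:inv} and Lemma~\ref{lem:rhostar} we can find a piece $I'=[a,b]$ with
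$$\rho^*(I')>l_{n-1}+\ve_{n-1}.$$
For each $k\le T_n$ at which $\phi$ is still undefined, let $\phi(k)$ be a dyadic point within $2^{-k-1}$ of $c(a)$. Since $|c'|\le2\pi$ on $\RR$, property (a) holds for every subinterval of $I'$.

\medskip
\noindent{\bf Step 2: running the machines.}
For each $j\le n$ and each $m$ with $n^2\le m<(n+1)^2$, run $M_j^\phi(m)$ for $h(m)$ steps. These runs read only values of $\phi$ which are already fixed. Whenever the output is a nonempty union of disks $C$, compute a rational $y$ within $\ve_n/2$ of $\dist(\lambda(a)/2,C)$. This gives at most $n(2n+1)$ numbers $y$.

Suppose that one of these sets $C$ is a $2^{-m}$-approximation of $J_{c(\theta)}$ for some $\theta\in I'$. We have $\rho(\theta)=\dist(\lambda(\theta)/2,J_{c(\theta)})$, so the corresponding $y$ satisfies
\begin{equation}
\label{eq:guess}
|y-\rho(\theta)|<\ve_n/2+\pi(b-a)+2^{-m}<2\ve_n.
\end{equation}

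\medskip
\noindent{\bf Step 3: avoiding their answers.}
Cut the lower half $[l_{n-1},l_{n-1}+\ve_{n-1}]$ of $H_{n-1}$ into $2^{2n-2}$ intervals of length $2\ve_n$. Each $y$ is at distance less than $2\ve_n$ from at most three of them, and $3n(2n+1)<2^{2n-2}$ for $n\ge5$. Hence one of these intervals is at distance at least $2\ve_n$ from every $y$. Take it as $H_n$.

Since $H_n$ lies below $\rho^*(I')$, Lemma~\ref{lem:lower} provides a rational interval $I_n\subset I'$ satisfying \eqref{eq:inv}. Property (b) follows from \eqref{eq:guess}. This completes the induction.

\subsection*{Passing to the limit}
The intervals $I_n$ shrink to a computable point $\theta$. Thus $c=c(\theta)$ is computable, and by (a) $\phi$ is an oracle for $c$.

We have $\rho(\theta)\le\rho^*(I_n)$ for all $n$, while $\limsup\rho^*(I_n)\le\rho(\theta)$ by upper semicontinuity. Therefore
$$\rho(\theta)=\lim_{n\to\infty}\rho^*(I_n).$$
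By \eqref{eq:inv}, this limit lies in every $H_n$, so $\rho(\theta)$ is positive and computable. It follows from (B) that $f_c$ has a Siegel disk, and from Lemma~\ref{lem:draw} that $J_c$ is computable.

Finally, suppose that $M_j$ computes $J_c$. Every sufficiently large $m$ satisfies $n^2\le m<(n+1)^2$ for some $n>\max(j,n_0)$. By (b), the computation $M_j^\phi(m)$ then takes more than $h(m)$ steps. Theorem~\ref{thm:main} is proved. \qed

\end{document}
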